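# Exponentials for polynomial functors: impossibility over sets, existence and full completeness over groupoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hyvernat constructed a symmetric monoidal closed category of polynomial functors and simulations. He conjectured that a multiset construction gives it cofree commutative comonoids, which would make it a model of intuitionistic linear logic. We show that this category has no exponential modality of any kind. We then let states form groupoids, and show that the groupoid version of his formula gives cofree commutative comonoids for all accessible functors. Finally, we prove that the resulting model is fully and faithfully complete for the simply typed resource λ-calculus.

## 1. Introduction

### What was known

A polynomial endofunctor $I\leftarrow D\to A\to I$ is a game with states $I$, moves $A$ and responses $D$. Hyvernat [1, 2] proved that these functors and their proof-relevant simulations form a symmetric monoidal closed category $\mathsf{PFSim}$ with biproducts. He obtained an exponential only on a quotient, which identifies simulations whose underlying spans are isomorphic and so forgets their computational content. He conjectured [1, §3.2] that the same formula,
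$$\mathcal M_f(I)\leftarrow D^*\to A^*\to\mathcal M_f(I),$$
gives the cofree commutative comonoid in $\mathsf{PFSim}$ itself. He also asked whether the monoidal closed structure extends to analytic functors. Earlier, he had proved a relational version of the model sound for the differential λ-calculus [3].

Other proof-relevant models obtain exponentials by adding symmetry [4, 5, 6, 7]. The obstructions that motivate this concern particular candidates. For example, the free symmetric monoidal category fails to be an exponential on strict spans of categories [8]. This does not exclude other exponentials.

The best definability theorem I know for a profunctorial model is due to Tsukada, Asada and Hirata [9], building on Loader [10]. It covers unit-free multiplicative linear logic with Mix, and they leave exponentials as an open question. A correspondence with resource terms is known for pointer games, where pointers are part of the data of a play [11, 12].

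### What is new

**Theorem A.** The symmetric monoidal category $\mathsf{PFSim}$ has no linear exponential comonad. Moreover, the functor $X\mapsto X^2$ has no cofree commutative comonoid in it.

Every standard notion of categorical model of intuitionistic linear logic yields a linear exponential comonad [13]. So the conjecture is false, and no other formula can replace it.

In §2 we define a $(2,1)$-category $\mathbf{Sim}$ whose objects are all accessible endofunctors of categories $\mathsf{Set}^I$, with $I$ a groupoid. Let $h\mathbf{Sim}$ be its homotopy category, and let $\mathrm{Sym}\,I$ be the free symmetric monoidal groupoid on $I$.

**Theorem B.** $\mathbf{Sim}$ is symmetric monoidal closed, has biproducts, and has a cofree commutative comonoid $!F$ on every object $F$. If $F$ is the polynomial $I\leftarrow D\to A\to I$, then $!F$ is the polynomial
$$\mathrm{Sym}\,I\leftarrow \mathrm{Sym}\,D\to \mathrm{Sym}\,A\to \mathrm{Sym}\,I .$$
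Hence $h\mathbf{Sim}$ and its full subcategory of polynomial functors are models of intuitionistic linear logic. Both contain $\mathsf{PFSim}$ as a full subcategory closed under $\otimes$, $\multimap$ and $\oplus$.

The scalars of this model, that is, the simulations $\mathbf 1\to\mathbf 1$, form the category $\mathsf{Dyn}$ of sets with an endomap.

**Theorem C.** Let $A$ be a type built from atoms by linear implication, intuitionistic implication and additive conjunction. Let $\mathrm{Unif}(A)$ be the category of pseudo-dinatural families of simulations $\mathbf 1\to A$. Let $\mathrm{Res}(A)$ be the groupoid of closed normal rigid resource terms of type $A$. Then
$$\mathrm{Unif}(A)\simeq \mathsf{Dyn}^{\mathrm{Res}(A)}.$$

Thus every uniform simulation is a linear combination of resource terms. Its coefficients are scalars with an action of the symmetries of the term, and they are unique up to isomorphism. Since the model has sums, completeness for ordinary λ-terms alone is impossible. Theorem C makes no claim about types with unrestricted $\otimes$ and $\mathbf 1$.

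## 2. Systems and simulations

A *system* on a small groupoid $I$ is an accessible endofunctor $F$ of $\mathsf{Set}^I$. Write $F_i=F(-)(i)$. Accessibility means that each $F_i$ is a small colimit of representables:
$$F_i=\operatorname{colim}_s\mathrm{Hom}(E_s,-).\tag{1}$$

A *simulation* $(F_1,\dots,F_k)\to G$ consists of a functor $L:\prod_r\mathsf{Set}^{I_r}\to\mathsf{Set}^J$, cocontinuous in each variable, and a natural transformation
$$\rho:L(F_1X_1,\dots,F_kX_k)\to G\,L(X_1,\dots,X_k).$$
A *2-cell* is a natural transformation $L\Rightarrow L'$ commuting with $\rho$. Under substitution these data form a symmetric multicategory enriched in (large) categories. We obtain $\mathbf{Sim}$ by keeping only invertible 2-cells, and $h\mathbf{Sim}$ by identifying isomorphic simulations.

For $k=1$ we have $L(X)=R*X=\int^iR(i,-)\times X(i)$ for a profunctor $R$, called the *carrier*. Over discrete groupoids, carriers are spans and compose by pullback. Simulations can be added by taking the coproduct of their carriers.

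A system is *polynomial* if
$$P_iX=\sum_{a\in A(i)}\ \prod_{d\in D(a)}X(\nu(a,d)),$$
where the moves $a$, the responses $d$ and the next state $\nu$ depend functorially on $i$. By its definition in [1], $\mathsf{PFSim}$ is the full subcategory of $h\mathbf{Sim}$ on the polynomial systems with discrete $I$.

**Proposition 1.** $\mathbf{Sim}$ is symmetric monoidal closed and has small biproducts. These operations preserve polynomial systems and restrict to Hyvernat's operations on $\mathsf{PFSim}$.

*Proof.* The formulas are those of Day convolution of small functors (cf. [14]).

*Tensor.* Let $\boxtimes:\mathsf{Set}^I\times\mathsf{Set}^J\to\mathsf{Set}^{I\times J}$ be the external product. Put $F\otimes G=\mathrm{Lan}_\boxtimes(F\boxtimes G)$. Given presentations (1) of $F_i$ and $G_j$, this Kan extension exists and is
$$(F\otimes G)_{(i,j)}=\operatorname{colim}_{s,t}\mathrm{Hom}(E_s\boxtimes E'_t,-).\tag{2}$$

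Let $W$ be a list of further variables, carrying systems $H$. A functor $L(X,Y,W)$ cocontinuous in each variable factors essentially uniquely as $L'(X\boxtimes Y,W)$. The functor $L'$ is a left adjoint in its first variable, so it preserves left Kan extensions. Therefore transformations
$$L'(FX\boxtimes GY,HW)\to K\,L'(X\boxtimes Y,W)$$
correspond bijectively to transformations $L'((F\otimes G)Z,HW)\to K\,L'(Z,W)$, compatibly with 2-cells. In the same way, $\mathbf 1=\mathrm{Id}_{\mathsf{Set}}$ represents the empty list. So the multicategory is representable, and its operadic nerve [15, §2.1] is a symmetric monoidal $(2,1)$-category.

*Internal hom.* On $I^{op}\times J$, define
$$(F\multimap G)_{(i,j)}R=\mathrm{Nat}_X\big(F_iX,\ G_j(R*X)\big)=\lim_sG_j(R*E_s).\tag{3}$$
This is a small limit of accessible functors, so it is accessible. Maps $R'\to(F\multimap G)R$ are exactly natural transformations $R'*FX\to G(R*X)$. Taking $R=L(W)$ and $R'=L(HW)$ gives the currying equivalence.

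*Biproducts.* The system $\prod_kF_k$ on $\coprod_kI_k$ is clearly a product. A cocontinuous functor out of $\prod_k\mathsf{Set}^{I_k}$ has the form $\sum_kL_kX_k$. A natural transformation $L_kF_kX_k\to G(\sum_rL_rX_r)$ is freely determined by its value when the variables other than $X_k$ are empty. So the product is also a coproduct.

*Polynomials.* A polynomial $P_i$ is the sum over $a$ of the functors represented by $E_a=\sum_dI(\nu(a,d),-)$. So (2) and (3) become Hyvernat's formulas
$$(P\otimes Q)_{(i,j)}Z=\sum_{a,b}\prod_{d,e}Z(\nu(a,d),\nu(b,e)),$$
$$(P\multimap Q)_{(i,j)}R=\prod_a\sum_b\prod_e\sum_dR(\nu(a,d),\nu(b,e)).$$
The second is polynomial because products distribute over sums. ∎

A *container* is a polynomial functor $p=\sum_ay^{p[a]}$ on $\mathsf{Set}$. A *lens* $\varphi:p\to q$ is a natural transformation. It sends moves forwards, $a\mapsto\varphi a$, and responses backwards, $\varphi^\sharp:q[\varphi a]\to p[a]$. Containers and lenses form a symmetric monoidal closed category $\mathsf{Poly}$ with unit $y$ [1].

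Write $P|i$ for the container of moves and responses of $P$ at state $i$. A move of $P\multimap Q$ at $(i,j)$ is a lens $\varphi:P|i\to Q|j$. A response to it is a move $a$ together with a response to $\varphi a$. So a simulation $P\to Q$ gives each element of its carrier a lens, called its *first step*, and a *successor* element for each response.

**Remark (analytic functors).** Formula (2) gives $(X^D/G)\otimes(X^E/H)\cong X^{D\times E}/(G\times H)$. This answers the first question of [1, §3.4] positively. The second has a negative answer, because analytic functors are not closed under $\multimap$.

To see this, let $V=\{1,g,k,gk\}$ be the Klein group, $F=X^2/\Sigma_2$ and $G=X^V/V$. By (3), $(F\multimap G)X$ consists of the points of $G(X\times2)$ fixed by the swap of $2$. Its fibre over the class of the quotient map $V\to V/\{1,k\}\cong2$ is
$$\{x\in X^V: xg=x\text{ or }xgk=x\}/\{1,k\}.$$
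This is a union of two proper subfunctors, so it is not generated by one element. But the fibres of an analytic functor over its value at $1$ are quotients of representables.

## 3. No exponential exists over sets

Let $P(X)=X^2$, and write $\sigma$ for the symmetry of $\otimes$. A simulation $x:\mathbf 1\to P$ is a set $R$ with two endomaps $u_0,u_1$. A simulation $\mathbf 1\to P\otimes P$ is a set with four endomaps $u_{ij}$, and composing with $\sigma$ exchanges $u_{01}$ and $u_{10}$. The simulation $x\otimes x$ is $R\times R$ with $u_{ij}=u_i\times u_j$.

**Lemma 2.** There are simulations $x:\mathbf 1\to P$ with arbitrarily large carriers such that $x\otimes x$ is connected and has no nontrivial automorphism. For such $x$, the only isomorphism $x\otimes x\to\sigma(x\otimes x)$ is $(a,b)\mapsto(b,a)$.

*Proof.* Let $R$ be the tree of finite strictly decreasing sequences of ordinals below $\kappa$. Let $u$ delete the last entry and fix the empty sequence $o$. Take $u_0=\mathrm{id}$ and $u_1=u$.

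An automorphism of $(R,u)$ fixes $o$ and preserves the ranks of subtrees. The children of each node have distinct ranks, so the automorphism is the identity.

Every point of $R\times R$ reaches $(o,o)$, so $x\otimes x$ is connected. An automorphism of $x\otimes x$ preserves the set $R\times\{o\}$ of fixed points of $u_{01}$. It commutes there with $u_{10}$, so it is the identity on that set. Since $u_{01}^k(a,b)=(a,o)$ for large $k$, it preserves first coordinates. By symmetry it preserves second coordinates. The last claim follows because the swap is one such isomorphism. ∎

**Proposition 3.** In $h\mathbf{Sim}$ there is no commutative comonoid $(X,\Delta,e)$ with discrete state groupoid that carries a morphism $\varepsilon:X\to P$ and a comonoid morphism $\mu:X\otimes X\to X$ such that:

1. $\mu\sigma=\mu$ and $\varepsilon\mu=\varepsilon\otimes e+e\otimes\varepsilon$;
2. every $x:\mathbf 1\to P$ equals $\varepsilon z$ for some comonoid morphism $z:\mathbf 1\to X$.

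*Proof.* Suppose these data exist. Put $d=(\varepsilon\otimes\varepsilon)\Delta$, so that $\sigma d=d$. Since $\mu$ is a comonoid morphism, $d\mu=(\varepsilon\mu\otimes\varepsilon\mu)\Delta_{X\otimes X}$. Composition and tensor distribute over sums, so
$$d\mu=\varepsilon\otimes\varepsilon+\sigma(\varepsilon\otimes\varepsilon)+d\otimes e+e\otimes d.\tag{4}$$

Fix representatives of all morphisms. Choose $x$ as in Lemma 2, with $R$ larger than the carrier of $\varepsilon$. Choose $z$ as in condition 2, with carrier $Z$. Then $dz\cong x\otimes x$, and $ez$ has a one-point carrier.

The isomorphism $x\cong\varepsilon z$ gives a projection $\pi:R\to Z$. Each fibre of $\pi$ embeds in the carrier of $\varepsilon$. Hence **$\pi$ is not constant**.

Let $Y=d\mu(z\otimes z)$. Its elements are the compatible quadruples $(z_1,z_2,m,\delta)$, with $z_1,z_2\in Z$ and with $m,\delta$ in the carriers of $\mu,d$. Let $q:Y\to Z\times Z$ be the projection. By (4), $Y$ has four connected components, each isomorphic to $x\otimes x$. Write their elements as $(c;a,b)$ with $c\in\{1,2,3,4\}$ and $a,b\in R$. Then
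$$q(1;a,b)=(\pi a,\pi b),\qquad q(2;a,b)=(\pi b,\pi a).$$
On each of components 3 and 4, one coordinate of $q$ is constant.

Choose isomorphisms $\mu\cong\mu\sigma$ and $d\cong\sigma d$. Whiskering them gives an automorphism $\tau$ of $Y$ and an isomorphism $\theta:Y\to\sigma Y$, of the forms
$$\tau(z_1,z_2,m,\delta)=(z_2,z_1,m',\delta),\qquad \theta(z_1,z_2,m,\delta)=(z_1,z_2,m,\delta').$$

By Lemma 2, $\tau(1;a,b)=(c;a,b)$ for some fixed $c$. The form of $\tau$ gives $q(c;a,b)=(\pi b,\pi a)$ for all $a,b$. Since $\pi$ is not constant, $c=2$.

Likewise $\theta(1;a,b)=(c';b,a)$ for some fixed $c'$, and $q(c';b,a)=(\pi a,\pi b)$. Again $c'=2$.

So for $w=(1;a,a)$ we have $\tau w=\theta w=(2;a,a)\ne w$. But $\tau$ preserves the last coordinate of a quadruple, and $\theta$ preserves the first three. Hence $\tau w=\theta w$ forces $\tau w=w$, a contradiction. ∎

**Proof of Theorem A.** Suppose $\varepsilon:X\to P$ exhibits a cofree commutative comonoid. Let $\mu$ and $z$ be the comonoid morphisms classified by $\varepsilon\otimes e+e\otimes\varepsilon$ and by $x$. Uniqueness gives $\mu\sigma=\mu$. This contradicts Proposition 3.

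Now suppose $!$ is a linear exponential comonad with counit $\varepsilon$, and put $X={!P}$. We use two standard facts [13]:

- The promotion of $x:\mathbf 1\to P$ is a comonoid morphism $z$ with $\varepsilon z=x$.
- The Seely map $s=({!\pi_1}\otimes{!\pi_2})\Delta:{!(P\oplus P)}\to X\otimes X$ is an isomorphism of comonoids.

Put $\mu={!(\pi_1+\pi_2)}\circ s^{-1}$, which is a comonoid morphism. From $\sigma s=s\circ{!(\text{swap})}$ we get $\mu\sigma=\mu$. Naturality of $\varepsilon$ gives
$$\varepsilon\mu s=\pi_1\varepsilon+\pi_2\varepsilon=(\varepsilon\otimes e+e\otimes\varepsilon)s.$$
This again contradicts Proposition 3. ∎

The proof needs only one carrier larger than that of $\varepsilon$. It therefore also works if all sets are finite, or smaller than a fixed inaccessible cardinal. It applies to other span models too.

**Corollary 4.** The category of small categories and isomorphism classes of spans, with tensor $\times$, has no linear exponential comonad.

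*Proof.* Disjoint unions are biproducts in this category. Repeat the proof above, taking the carrier of a span to be the set of objects of its apex. Only Lemma 2 needs replacing.

Let $P=\{0<1\}$. For a nonzero ordinal $\kappa$, let $x:\kappa\to P$ send only $0$ to $0$. The poset $\kappa\times\kappa$ is connected. An automorphism of it over $P\times P$ preserves each axis, and fixes it pointwise because ordinals are rigid. It then fixes $(a,b)=(a,0)\vee(0,b)$. ∎

## 4. The exponential over groupoids

We use the following theorem of Harington and Mimram [7]. It is derived from [15, §3.1.3] and is a higher-categorical form of the formula of [16].

> Let $F$ be an object of a symmetric monoidal ∞-category. Suppose that the limit $\prod_n(F^{\otimes n})^{h\Sigma_n}$ exists and is preserved by $H\otimes-$ for every $H$. Then it is the cofree commutative comonoid on $F$. If all cofree commutative comonoids exist, the forgetful and cofree functors form a linear/non-linear adjunction.

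**Proof of Theorem B.** We have $\mathrm{Sym}\,I=\coprod_nI^n\rtimes\Sigma_n$. An object of $\mathsf{Set}^{\mathrm{Sym}\,I}$ is thus a sequence of $\Sigma_n$-equivariant objects of $\mathsf{Set}^{I^n}$. Let $U_n$ be restriction to $I^n$, and let $V_n$ be its left adjoint.

The functor $F^{\otimes n}$ is the Kan extension of $F\boxtimes\dots\boxtimes F$, so it commutes coherently with permutations of the factors. These permutations are the symmetry action on $F^{\otimes n}$ in $\mathbf{Sim}$. Hence $F^{\otimes n}$ lifts to equivariant objects. Let $!F$ be the resulting endofunctor of $\mathsf{Set}^{\mathrm{Sym}\,I}$, so that
$$U_n\circ{!F}=F^{\otimes n}\circ U_n.\tag{5}$$
By (5), $!F$ is accessible.

*$!F$ is the required limit.* A homotopy fixed point of $\mathbf{Sim}(H,F^{\otimes n})$ consists of a cocontinuous functor $L$ into $\mathsf{Set}^{I^n}$, an equivariant structure on $L$, and an equivariant transformation $LH\to F^{\otimes n}L$. Restriction creates colimits. So a sequence of such fixed points is exactly a simulation $H\to{!F}$. The same holds for 2-cells.

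*Tensoring preserves this limit.* Let $H$ be a system on $J$. The same argument computes $\prod_n(H\otimes F^{\otimes n})^{h\Sigma_n}$ as a system on $J\times\mathrm{Sym}\,I$. The comparison from $H\otimes{!F}$ is the identity on underlying categories, so it suffices to show that its transformation $\rho$ is invertible.

Fix a state $(j,\vec\imath)$ with $\vec\imath\in I^n$. Present $H_j$ by objects $E'_t$ and $(F^{\otimes n})_{\vec\imath}$ by objects $E_s$, as in (1). By (5), $(!F)_{\vec\imath}$ is presented by the objects $V_nE_s$. By (2), the comparison at $(j,\vec\imath)$ is
$$\operatorname{colim}_{t,s}\mathrm{Hom}(E'_t\boxtimes V_nE_s,-)\longrightarrow\operatorname{colim}_{t,s}\mathrm{Hom}(V'_n(E'_t\boxtimes E_s),-).$$
Here $V'_n$ is left Kan extension along $J\times I^n\to J\times\mathrm{Sym}\,I$. The comparison is induced by the canonical map $V'_n(E'\boxtimes E)\to E'\boxtimes V_nE$. That map is invertible on representables, and both sides are cocontinuous in each variable. So it is always invertible.

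The cited theorem now shows that $!F$ is cofree. Passing to homotopy categories preserves adjunctions, finite products and symmetric monoidal functors. So $h\mathbf{Sim}$ carries a linear/non-linear adjunction. Together with Proposition 1, this makes it a model of intuitionistic linear logic.

For polynomial $P$, equation (5) reads
$$(!P)_{(i_1,\dots,i_n)}X=\sum_{\vec a\in\prod A(i_k)}\ \prod_{\vec d\in\prod D(a_k)}X\big(\nu(a_1,d_1),\dots,\nu(a_n,d_n)\big).\tag{6}$$
This is the stated polynomial. ∎

On simulations, $U_n\circ{!f}=f^{\otimes n}\circ U_n$. So the carrier of $!f$ at $(\vec\imath,\vec\jmath)$ is $\sum_{\gamma\in\Sigma_n}\prod_kf(i_{\gamma k},j_k)$, and each summand plays $f^{\otimes n}$ after the permutation $\gamma$.

## 5. Full completeness

### 5.1 Definitions

Types are
$$A::=\alpha\mid A\multimap A\mid A\to A\mid A\mathbin{\&}A,$$
with $A\to B$ interpreted as ${!A}\multimap B$ and $\&$ as $\oplus$.

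**Uniform families.** A *valuation* $P$ assigns to each atom one of Hyvernat's polynomial systems, with a set of states. Simulations and 2-cells between valuations are taken atom by atom. Let $A[P,Q]$ be the interpretation of $A$ with $P$ at negative occurrences and $Q$ at positive ones.

A *uniform family* of type $A$ consists of simulations $x_P:\mathbf 1\to A[P,P]$ and, for each $f:P\to Q$, an isomorphism of simulations
$$x_f:A[f,Q]\circ x_Q\ \cong\ A[P,f]\circ x_P .$$
These isomorphisms must be natural in all 2-cells $f\Rightarrow f'$, and compatible with identities and composition. A morphism of uniform families is a family of 2-cells $x_P\Rightarrow x'_P$ commuting with the $x_f$. This defines $\mathrm{Unif}(A)$.

**Resource terms.** The *shapes* of a type are defined inductively.

- The only shape of $\alpha$ is $\alpha$.
- A shape of $A\multimap B$ is $s\multimap t$, for shapes $s$ of $A$ and $t$ of $B$.
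- A shape of $A\to B$ is $(s_1\otimes\dots\otimes s_n)\multimap t$, for $n\ge0$ shapes $s_k$ of $A$ and a shape $t$ of $B$.
- A shape of $A\mathbin{\&}B$ is a tagged shape of $A$ or of $B$.

Isomorphisms of shapes permute the lists $s_1,\dots,s_n$, recursively. By currying, we regard each shape as a formula built from $\multimap$ alone.

A *rigid resource term* is a shape $t$ together with a closed, β-normal, η-long linear λ-term of type $t$ (cf. [17]). These form a groupoid $\mathrm{Res}(A)$, whose morphisms are the shape isomorphisms carrying one term to another. For simple types, its isomorphism classes are the normal η-long resource terms of Ehrhard and Regnier [18].

**Linkings.** Draw a formula $t_1\multimap\dots\multimap t_k\multimap\alpha$ as a tree with root $\alpha$ and subtrees $t_1,\dots,t_k$. "Parent" and "child" always refer to this tree. Let $M$ be its set of positive nodes (even depth) and $N$ its set of negative nodes. All maps and tuples indexed by nodes are understood to respect atoms.

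A *linking* is a bijection $\ell:M\to N$. Its graph has an edge $m\to\ell m$ for each $m\in M$, and an edge from each $n\in N$ to each child of $n$. Every node except the root has exactly one incoming edge. Call $\ell$ *correct* if:

- **(a)** this graph is acyclic, and hence a tree with the same root;
- **(b)** for each $n\in N$, the parent of $n$ lies on the directed path from the root to $n$.

This is the implicational case of Lamarche's criterion [19]. Correct linkings are exactly the closed normal η-long linear terms of type $t$. The subterm at $m$ abstracts the variables given by the children of $m$, and applies the variable $\ell m$ to the subterms at the children of $\ell m$. Condition (b) says that each variable is used within its scope.

Write $\Lambda(t)$ for the set of correct linkings. Write $t^\ell$ for $t$ relabelled with one variable for each $n\in N$, placed at the nodes $n$ and $\ell^{-1}n$.

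In §§5.2–5.5 we fix a formula $t$ built from $\multimap$ alone and a uniform family $x$ of type $t$.

### 5.2 The carriers

Let $P$ and $Q$ have state sets $I$ and $J$. The carrier of $x_P$ is a span $X_P$ from $I^N$ to $I^M$. The map $x_f$ is a bijection of spans $X_Q\circ f^N\to f^M\circ X_P$. The axioms for the $x_f$ say that these form a pseudonatural transformation.

**Lemma 5.** There are a set $S$, linkings $(\ell_s)_{s\in S}$, and identifications
$$X_P(i,i')=\{s\in S: i'=i\circ\ell_s\}$$
under which
$$x_f(r,s)=(s,r\circ\ell_s)\qquad\text{for } r\in\textstyle\prod_nf(i_n,j_n).\tag{7}$$

*Proof.* Let $O$ be the valuation with state set $N$ and no moves. Every span out of $N$ is a simulation out of $O$ in a unique way, and every map of such spans is a 2-cell. Put
$$S=\sum_{\ell:M\to N}X_O(\mathrm{id},\ell),$$
and let $\ell_s$ be the index of $s$.

A tuple $i\in I^N$ is a simulation $i:O\to P$. The component of $x_i$ at $(\mathrm{id},i')$ is the required identification.

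A tuple $r$ is a 2-cell $j\Rightarrow f\circ i$. Naturality in this 2-cell gives $x_{fi}(r,s)=(s,r\circ\ell_s)$. Since $x_{fi}$ is $x_f$ followed by $x_i$, this is (7).

Finally, take $P=Q=\mathbf 1$, and let $f$ be the two-element set with the identity endomap. Then (7) is a bijection $2^N\times S\to S\times2^M$ over $S$. So precomposition with $\ell_s$ is a bijection $2^N\to2^M$, and $\ell_s$ is a bijection. ∎

In particular, $x_{\mathbf 1}$ is the set $S$ with an endomap $u$. The last paragraph of the proof also shows how to read $\ell_s$ directly from $x$.

### 5.3 The first step

Fix $s\in S$ and put $\ell=\ell_s$. Given $P$ and $i\in I^N$, put $p_n=P|i_n$. The container of $t[P,P]$ at the state $(i,i\ell)$ is $t^\ell[p,p]$.

At the element $s\in X_P(i,i\ell)$, the simulation $x_P$ chooses a move of this container, and a successor in $S$ for each response. These choices form an element
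$$\xi(P,i)\in t^\ell[p,p](S).$$
As $s$ and $i$ vary, these elements determine $x_P$.

**Lemma 6.** The element $\xi(P,i)$ depends only on $p$; call it $\xi_p$. It is dinatural in $p\in\mathsf{Poly}^N$. For every response to its move, the successor $s'$ has $\ell_{s'}=\ell$, and any two linked nodes receive the same move.

*Proof.* Let $f:P\to Q$, and put $q_n=Q|j_n$. Let $r_n\in f(i_n,j_n)$ have first step $\varphi_n:p_n\to q_n$. The bijection (7) is an isomorphism of simulations and preserves the coordinate in $S$. Hence
$$t^\ell[p,\varphi]\ \xi(P,i)=t^\ell[\varphi,q]\ \xi(Q,j).\tag{8}$$

For $p\in\mathsf{Poly}^N$, define a valuation $\hat p$ as follows. It has a state $n$ with container $p_n$ for each $n\in N$. After the move $a$ and the response $d$, it enters a new state $(n,a,d)$, which has no moves. Put $\xi_p=\xi(\hat p,\mathrm{id})$.

Any lenses $\varphi_n:p_n\to Q|j_n$ are first steps of a simulation $\hat p\to Q$: relate $n$ to $j_n$, and relate each state without moves to every state. Taking $\varphi=\mathrm{id}$ in (8) gives $\xi(Q,j)=\xi_q$. Taking general $\varphi$ then gives dinaturality.

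In $t[\hat p,\hat p]$, the next state at $n\in N$ has the form $(n,a_n,d_n)$. The next state at $m\in M$ has the form $(\ell m,a_m,d_m)$. By Lemma 5, the latter equals the next state at $\ell_{s'}m$. So $\ell_{s'}m=\ell m$ and $a_m=a_{\ell m}$. ∎

When all $p_n=y$, we have $\xi_p=u(s)$. In particular $\ell_{u(s)}=\ell_s$.

### 5.4 Only correct linkings occur

**Lemma 7.** The linking $\ell$ is correct.

*Proof.* **(a)** Suppose the graph has a simple cycle. Take every $p_n=2y$, which has moves $0$ and $1$ with one response each. A response to a move of $t_1\multimap\dots\multimap t_k\multimap2y$ is then just a tuple of moves of $t_1,\dots,t_k$. A move assigns to each such tuple a bit at the root and a response to each member of the tuple.

Working from the leaves, we define a move $b_n$ of the subformula at each negative node $n$, and a response $c_m$ in the subformula at each positive node $m$.

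- The response $c_m$ is the tuple of the moves $b_n$ at the children of $m$.
- The move $b_n$ responds with $c_m$ at each child $m$.
- If $n$ is off the cycle, $b_n$ outputs $0$.
- If $n\to m$ is an edge of the cycle, $b_n$ outputs the bit that results at $m$. On one chosen edge of this kind, it outputs the opposite bit instead.

Play the move of $\xi_p$ against $c_{\mathrm{root}}$. By induction from the root, $b_n$ is played at every $n$ and $c_m$ at every $m$. By Lemma 6, linked nodes receive equal bits. So the bit changes exactly once around the cycle, which is impossible.

**(b)** Suppose the parent of $n$ is not on the directed path $\Pi$ from the root to $n$. This path consists of whole links. Interpret the links on $\Pi$ by the container $0$, which has no moves ("false"). Interpret the others by $y^\emptyset$, which has one move and no responses ("true"). On these two containers, $\multimap$ is Boolean implication.

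The subformula at any node off $\Pi$ is true, because its head is true. By induction from the leaves, the subformulas at positive nodes of $\Pi$ are false, and those at negative nodes of $\Pi$ other than $n$ are true:

- Such a negative node has a child on $\Pi$, and that child is false.
- A positive node on $\Pi$ has a false head. None of its children is $n$, so they are all true.

Hence $t^\ell[p,p]$ has no moves. This contradicts the existence of $\xi_p$. ∎

### 5.5 The strategy is forced

We now show that $u(s)$ determines $\xi$. We eliminate the variables one at a time by a Yoneda isomorphism, in the spirit of [20].

Call a functor $\mathsf{Poly}\to\mathsf{Poly}$ a *context* if it is a composite of functors $K\multimap-$ and $K\otimes-$.

**Lemma 8.** For contexts $\Phi,\Psi$ and a container $U$,
$$\int_q\Phi\big((U\multimap q)\multimap\Psi q\big)\cong\Phi\Psi U .$$
This is natural in $U$ and in the containers that define $\Phi$ and $\Psi$.

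*Proof.* Testing against the containers $y^X$ shows that a cone in $\mathsf{Poly}$, even a large one, is a limit exactly when it is a limit on moves and a colimit on the responses to each move. Products with a fixed set preserve connected limits and all colimits. So $K\otimes-$ preserves connected limits, as does the right adjoint $K\multimap-$. Since $\mathsf{Poly}$ is connected, the end is a connected limit. We may therefore assume $\Phi=\mathrm{id}$.

By induction on $\Psi$, evaluation gives natural maps $\Psi U\otimes(U\multimap q)\to\Psi q$. Thus each lens $z:K\to\Psi U$ gives a natural family
$$\zeta_q:K\otimes(U\multimap q)\to\Psi q .$$
We recover $z$ by restricting $\zeta_U$ along $\mathrm{id}:y\to(U\multimap U)$. It remains to show that an arbitrary natural family $\zeta$ is determined by this restriction $z$.

First we describe responses. For each move $w$ of $\Psi U$ there are a set $C$ and a map $\lambda$ from $C$ to the moves of $U$ with the following property. For every $f:U\to q$, the responses to $\Psi(f)w$ are the pairs $(c,d)$ with $c\in C$ and $d\in q[f\lambda c]$, and $\Psi(g)^\sharp(c,d)=(c,g^\sharp d)$ for every $g:q\to q'$. This follows by induction on $\Psi$:

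- for the identity context, take $C=1$;
- for $K'\otimes-$, take $C(k',w)=K'[k']\times C(w)$;
- for $K'\multimap-$, take $C(w)=\sum_{k'}C(wk')$.

Now fix a move $(k,f)$ of $K\otimes(U\multimap q)$. Naturality along $f$ shows that restricting $\zeta_q$ along $f:y\to(U\multimap q)$ gives $\Psi(f)\circ z$. This determines the move $\zeta_q(k,f)=\Psi(f)(zk)$. It also determines the $K$-component of $\zeta_q^\sharp(c,d)$. We claim that the other component is $(\lambda c,d)$.

Factor $f$ as $U\to q'\to q$, where $q'$ has the moves of $U$ and $q'[a]=q[fa]$. The second lens is the identity on responses. By naturality along it, we may assume that $f$ is the identity on moves.

Let $q_0$ have the same moves as $q$ and only one response in total, namely $d$ at the move $\lambda c$. Let $h:q\to q_0$ be the identity on moves and the inclusion on responses. Naturality along $h$ computes $\zeta_q^\sharp(c,d)$ from $\zeta_{q_0}^\sharp(c,d)$. The move $hf$ of $U\multimap q_0$ has the unique response $(\lambda c,d)$. This proves the claim. ∎

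**Lemma 9.** If $\ell$ is correct, then $\int_p t^\ell[p,p]\cong y$. Hence a dinatural family $\xi_p\in t^\ell[p,p](S)$ is determined by its value when all $p_n=y$.

*Proof.* Let $E\subseteq N$ be closed under taking earlier negative nodes on directed paths. It is the set of variables eliminated so far. Define
$$U_n=\bigotimes_{m\text{ child of }n}G_m,\qquad G_m=\Big(\bigotimes_{n\notin E\text{ child of }m}(U_n\multimap p_n)\Big)\multimap B_m,$$
where $B_m=U_{\ell m}$ if $\ell m\in E$, and $B_m=p_{\ell m}$ otherwise.

By (a) and (b), this recursion always moves away from the root of the directed tree, so it terminates. Each $G_m$ occurs once in $G_{\mathrm{root}}$. So each $p_n$ with $n\notin E$ occurs exactly twice. For $E=\emptyset$, $G_{\mathrm{root}}$ is $t^\ell$ up to currying. For $E=N$, it is built from units alone, so it is isomorphic to $y$.

Take $n\notin E$ whose negative predecessors all lie in $E$. Let $m_0,\dots,m_k$ be the positive nodes on the directed path to $n$. For $j<k$, the formula $G_{m_j}$ has the form $K_j\multimap(K'_j\otimes G_{m_{j+1}})$. Also $G_{m_k}=K_k\multimap p_n$. By (b), $U_n\multimap p_n$ is a tensor factor of some $K_j$. Therefore
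$$G_{\mathrm{root}}\cong\Phi\big((U_n\multimap p_n)\multimap\Psi p_n\big),$$
where $p_n$ does not occur in $\Phi$, $\Psi$ or $U_n$.

By Lemma 8, the end over $p_n$ is $\Phi\Psi U_n$, naturally in all other occurrences of variables. This is the formula $G_{\mathrm{root}}$ for $E\cup\{n\}$. Iterating and applying Fubini's theorem for ends proves the first claim.

A dinatural family $\xi$ is a wedge with vertex $y^S$, so it corresponds to a lens $y^S\to y$. When all $p_n=y$, the projection from the end is the unique lens $y\to y$. This proves the second claim. ∎

### 5.6 Proof of Theorem C

**Terms give uniform families.** Let $\ell\in\Lambda(t)$ and $f:P\to Q$. Interpret the term $\ell$ by evaluation and currying, applying $f$ to the atomic result of each variable application. This gives a simulation $[\![\ell]\!]^f:\mathbf 1\to t[P,Q]$, whose carrier at $(i,j)$ is $\prod_mf(i_{\ell m},j_m)$.

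The simulation $t[g,h]$ is the η-expansion of the identity with $g$ inserted at negative atoms and $h$ at positive ones. So β-conversion gives an isomorphism
$$t[g,h]\circ[\![\ell]\!]^f\cong[\![\ell]\!]^{hfg}.$$
Taking carriers preserves composition, evaluation and currying. On carriers, this isomorphism therefore only rebrackets the tuple along each link. Hence the composite
$$t[f,Q]\circ[\![\ell]\!]^{\mathrm{id}}\ \cong\ [\![\ell]\!]^f\ \cong\ t[P,f]\circ[\![\ell]\!]^{\mathrm{id}}$$
is $r\mapsto r\circ\ell$. This map is natural in $f$ and compatible with identities and composition. So we obtain a uniform family $[\![\ell]\!]$.

**Types built from $\multimap$ alone.** By Lemmas 5–7, a uniform family $x$ gives an object $(S_\ell,u)_{\ell\in\Lambda(t)}$ of $\mathsf{Dyn}^{\Lambda(t)}$, where $S_\ell=\{s:\ell_s=\ell\}$. The uniform family
$$\sum_{\ell\in\Lambda(t)}(S_\ell,u)\otimes[\![\ell]\!]\tag{9}$$
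gives the same object. By Lemma 5, it has the same carriers and the same maps $x_f$ as $x$. By Lemmas 6 and 9, it has the same moves and successors. So it is isomorphic to $x$. Formula (9) also realizes every object of $\mathsf{Dyn}^{\Lambda(t)}$.

A morphism of uniform families commutes with the identifications $x_i$ of Lemma 5. It is therefore induced by a single map $S\to S'$ that preserves linkings. Its component at $\mathbf 1$ shows that this map commutes with $u$. Conversely, every such map induces a morphism between the families (9). Hence
$$\mathrm{Unif}(t)\simeq\mathsf{Dyn}^{\Lambda(t)}.\tag{10}$$
This equivalence is read off from $x_{\mathbf 1}$ and (7), so it commutes with isomorphisms of formula trees.

**General types.** By (6) and induction on $A$, a state of $A[P,Q]$ is a shape $t$ together with a state of $t[P,Q]$. Morphisms of states are the shape isomorphisms carrying one state to the other; here we identify a groupoid with its opposite by inversion. The moves, responses and next states are those of $t[P,Q]$. In particular, the shape never changes during play.

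A simulation $\mathbf 1\to A[P,Q]$ is therefore a family of simulations $\mathbf 1\to t[P,Q]$, one for each shape, with a functorial action of the shape isomorphisms.

By the description of $!f$ in §4, the part of $A[g,h]$ between shapes $t$ and $t'$ is a sum of copies of $t[g,h]$ indexed by the isomorphisms $t\to t'$. The coend that defines composition cancels this sum. So $A[g,h]$ acts on the member of shape $t$ as $t[g,h]$.

Consequently, an object of $\mathrm{Unif}(A)$ is an object of $\mathrm{Unif}(t)$ for each shape $t$, with a functorial action of the shape isomorphisms. Morphisms are the equivariant families of morphisms. By (10), such an object is a functor to $\mathsf{Dyn}$ from the groupoid of pairs $(t,\ell)$ with $\ell\in\Lambda(t)$, and morphisms are natural transformations. That groupoid is $\mathrm{Res}(A)$. ∎

## References

1. P. Hyvernat, *A linear category of polynomial functors (extensional part)*, LMCS 10(2:2), 2014.
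2. P. Hyvernat, *A linear category of polynomial diagrams*, arXiv:1209.0940.
3. P. Hyvernat, *Synchronous games, simulations and λ-calculus*, GaLoP 2005, arXiv:0905.4066.
4. M. Fiore, N. Gambino, M. Hyland, G. Winskel, *The cartesian closed bicategory of generalised species of structures*, J. London Math. Soc. 77, 2008.
5. P.-A. Melliès, *Template games and differential linear logic*, LICS 2019.
6. P. Clairambault, S. Forest, *The cartesian closed bicategory of thin spans of groupoids*, LICS 2023.
7. E. Harington, S. Mimram, *∞-categorical models of linear logic*, FSCD 2025.
8. P.-A. Melliès, F. Olimpieri, L. Vaux Auclair, *An explicit shuffle construction of the homotopy span model of differential linear logic*, arXiv:2610.10789.
9. T. Tsukada, K. Asada, K. Hirata, *Full definability in a profunctorial model*, arXiv:2604.26829.
10. R. Loader, *Linear logic, totality and full completeness*, LICS 1994.
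11. T. Tsukada, C.-H. L. Ong, *Plays as resource terms via non-idempotent intersection types*, LICS 2016.
12. L. Blondeau-Patissier, P. Clairambault, L. Vaux Auclair, *Strategies as resource terms, and their categorical semantics*, arXiv:2302.04685.
13. P.-A. Melliès, *Categorical semantics of linear logic*, Panoramas et Synthèses 27, 2009.
14. B. Day, S. Lack, *Limits of small functors*, J. Pure Appl. Algebra 210, 2007.
15. J. Lurie, *Higher Algebra*, 2017.
16. P.-A. Melliès, N. Tabareau, C. Tasson, *An explicit formula for the free exponential modality of linear logic*, ICALP 2009.
17. T. Tsukada, K. Asada, C.-H. L. Ong, *Generalised species of rigid resource terms*, LICS 2017.
18. T. Ehrhard, L. Regnier, *Uniformity and the Taylor expansion of ordinary lambda-terms*, Theoret. Comput. Sci. 403, 2008.
19. F. Lamarche, *Proof nets for intuitionistic linear logic: essential nets*, INRIA report, 2008.
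20. P. Pistone, L. Tranchini, *The Yoneda reduction of polymorphic types*, CSL 2021.
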